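\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,array,lmodern}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\MDS}{\operatorname{MDS}}
\newcommand{\GZP}{\operatorname{GZP}}
\newcommand{\LDMDS}{\operatorname{LD-MDS}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{A Direct Proof that Generic Reed-Solomon Codes\\ Achieve List-decoding Capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}

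\begin{document}
\maketitle

\begin{abstract}
Brakensiek, Gopi and Makam~\cite{BGM23} proved that a generic Reed-Solomon code of rate $R$ is average-radius list-decodable from radius $\frac{L}{L+1}(1-R)$ with list size $L$. Their proof, and its later simplification, pass to the dual code and reduce the problem to the GM-MDS theorem. We give a one-page proof of the same statement, in every characteristic. It is a single induction on the polynomials in the list. The only algebra it needs is that a root gives a linear factor and that specializing a variable cannot raise the rank of a matrix.

We also recover their bound for random Reed-Solomon codes, with the same constant, and give a short proof of their equivalence between three notions of higher order MDS codes. The GM-MDS theorem comes out as a corollary.
\end{abstract}

\section{Introduction}

Two distinct polynomials of degree less than $k$ agree at fewer than $k$ points. This is why Reed-Solomon codes meet the Singleton bound. List decoding asks for a version of this fact for many polynomials: how much can $L+1$ of them agree with one received word?

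\begin{definition}
A code $C\subseteq\F^n$ is \emph{$(\rho,L)$-average-radius list-decodable} if every $y\in\F^n$ and all distinct $c_1,\dots,c_{L+1}\in C$ satisfy
\[
\frac{1}{L+1}\sum_{j=1}^{L+1}\wt(c_j-y)>\rho n .
\]
It is \emph{$(\rho,L)$-list decodable} if the same holds with the maximum in place of the average.
\end{definition}

The first property implies the second. For codes of rate $R$, the generalized Singleton bound \cite{ST20,Rot22} limits $\rho$ to $\frac{L}{L+1}(1-R)$, up to rounding. As $L$ grows, this tends to the list-decoding capacity $1-R$.

\subsection{List-decoding Reed-Solomon Codes}

The $[n,k]$-Reed-Solomon code with distinct evaluation points $\alpha_1,\dots,\alpha_n$ in a field $\K$ consists of the vectors $(f(\alpha_1),\dots,f(\alpha_n))$ with $f\in\K[x]$ and $\deg f<k$. It is \emph{generic} over a subfield $\F$ if the $\alpha_i$ are algebraically independent over $\F$. Our main purpose is a simple proof of the following theorem of Brakensiek, Gopi and Makam, which settled a conjecture of Shangguan and Tamo~\cite{ST20}.

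\begin{theorem}[\cite{BGM23}]\label{thm:main}
Let $\F$ be any field, $1\le k\le n$, $R=k/n$ and $L\ge1$. A generic $[n,k]$-Reed-Solomon code over $\F$ is $(\rho,L)$-average-radius list-decodable, and hence $(\rho,L)$-list decodable, for
\begin{equation}\label{eq:rho}
\rho=1-R-\frac{1-R}{L+1}.
\end{equation}
\end{theorem}

The whole proof is in Section~\ref{sec:generic}, and it quotes no other result. Adding the Schwartz-Zippel lemma gives the finite field version.

\begin{theorem}[\cite{BGM23}]\label{thm:random}
Let $n,k,L,\rho$ be as above, and let $\F$ be a finite field with at least $n$ elements. The $[n,k]$-Reed-Solomon code on uniformly random distinct points of $\F$ is $(\rho,L)$-average-radius list-decodable with probability at least $1-2Ln^2\binom{n}{\le n-k}^{L+1}/|\F|$.
\end{theorem}

\subsubsection{Previous Work}

The earlier proofs of Theorem~\ref{thm:main} that we know of have two parts. One is the GM-MDS theorem on zero patterns of generator matrices, conjectured in \cite{DSY14} and proved by Lovett~\cite{Lov18} and by Yildiz and Hassibi~\cite{YH18}. The other is a reduction from list decoding to zero patterns of the dual code. In \cite{BGM23} the reduction goes through higher order MDS codes. Alrabiah, Guo, Guruswami, Li and Zhang \cite[Appendix~A]{AGGLZ25} shortened it by quoting a hypergraph orientation theorem, and theirs is the simplest earlier proof known to us. The recent surveys \cite{BG26,KR26} also derive the result from GM-MDS. Table~\ref{tab:proofs} compares the ingredients.

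Other methods reach capacity without giving the exact radius (\ref{eq:rho}). Levi, Mosheiff and Shagrithaya~\cite{LMS24} analyze random Reed-Solomon codes without GM-MDS, at the cost of an arbitrarily small constant $\eps$. The explicit codes of Yuan and Zhu~\cite{YZ26} have a similar slack. The decoding algorithms of \cite{BCPZZ26,Jer26} allow arbitrary evaluation points in prime fields, with lists of polynomial size.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|p{9.4cm}|}
\hline
 & Radius (\ref{eq:rho}) & Ingredients\\ \hline
\cite{BGM23} & exact & GM-MDS, duality, a generalized Hall theorem, a formula for the dimension of generic intersections\\ \hline
\cite{AGGLZ25} & exact & GM-MDS, duality, a hypergraph orientation theorem\\ \hline
\cite{LMS24} & up to $\eps$ & threshold theorems for local properties of random codes\\ \hline
This paper & exact & one induction\\ \hline
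\end{tabular}
\caption{Proofs that generic or random Reed-Solomon codes achieve capacity.}
\label{tab:proofs}
\end{table}

\subsection{Higher Order MDS Codes}

The second principal result of \cite{BGM23} identifies three generalizations of the MDS property. We do not need it for Theorem~\ref{thm:main}, but it has a short proof along the same lines. Let $C$ be a linear $[n,k]$-code over $\F$ with generator matrix $G$. For $A\subseteq[n]$, write $G_A$ for the span of the columns indexed by $A$.

\begin{definition}[$\MDS(\ell)$ \cite{BGM22}]
Let $W$ be a $k\times n$ matrix of independent indeterminates over $\F$. The code $C$ is $\MDS(\ell)$ if $\dim\bigcap_j G_{A_j}=\dim\bigcap_j W_{A_j}$ whenever $A_1,\dots,A_\ell\subseteq[n]$ have size at most $k$.
\end{definition}

\begin{definition}[$\LDMDS(\le\ell)$ \cite{Rot22,BGM23}]
The code $C$ is $\LDMDS(\le \ell)$ if it is $\bigl(\frac{L}{L+1}(1-\frac kn),L\bigr)$-average-radius list-decodable for each $L=1,\dots,\ell$.
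\end{definition}

\begin{definition}[$\GZP(\ell)$ \cite{BGM23}]
Sets $Z_1,\dots,Z_k\subseteq[n]$ form a \emph{generic zero pattern} if
\begin{equation}\label{eq:gzp}
\Bigl|\bigcap_{i\in T}Z_i\Bigr|\le k-|T|\qquad\text{for all nonempty }T\subseteq[k].
\end{equation}
Its \emph{order} is the number of distinct nonempty $Z_i$. The code $C$ is $\GZP(\ell)$ if it is MDS and, for each such pattern of order at most $\ell$, it has a basis whose $i$th vector vanishes on $Z_i$ for every $i$.
\end{definition}

\begin{theorem}[\cite{BGM23}]\label{thm:equiv}
For every linear code $C$ and every $\ell\ge1$, these conditions are equivalent:
\begin{enumerate}
\item[(a)] $C$ is $\MDS(\ell+1)$;
\item[(b)] $C^\perp$ is $\LDMDS(\le\ell)$;
\item[(c)] $C$ is $\GZP(\ell+1)$.
\end{enumerate}
\end{theorem}

\subsection{Proof Overview}

\paragraph{Unequal degree bounds.}
We give each polynomial $f_j$ in the list its own degree bound $k_j$, and prove a strict inequality for all lists of \emph{distinct} polynomials (Theorem~\ref{thm:key}). Subtract the polynomial with the smallest bound from the whole list and from the received word. At a point where that polynomial agreed with the word, every agreement is now a root. Sending this point to infinity removes it from the problem, and trades each agreement there for a degree bound that is smaller by one.

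\paragraph{Collisions.}
Some polynomials may become equal in the limit. So we apply the induction hypothesis in two ways: to the distinct limits, and to the original polynomials in each class that collided. Removing the point costs each class at most one unit. The inequality for that class is strict, so it pays for this unit.

\paragraph{Where the ideas come from.}
The closest earlier argument is the proof of GM-MDS by Yildiz and Hassibi~\cite{YH18}; Lovett's proof~\cite{Lov18} is similar in spirit. Yildiz and Hassibi show that certain polynomials with prescribed roots are linearly independent, assuming an inequality for every subfamily. Unequal degree bounds, moving a point to a distinguished position, and absorbing the cost in one unit of slack all appear in their proof. Grouping equal vectors into classes is used in \cite{BGM23}. What is new here is the statement of Theorem~\ref{thm:key}, which lets such an induction run on the list itself. It has no hypothesis on subfamilies to be maintained, needs no separate case for tight subfamilies, and contains Theorem~\ref{thm:main} as a special case. The reduction to the dual code disappears altogether.

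\subsection*{Notation}
We write $[n]=\{1,\dots,n\}$ and $\binom{n}{\le r}=\sum_{i=0}^r\binom ni$. The set of nonzero coordinates of a vector $u$ is $\supp(u)$, and its size is $\wt(u)$. The zero polynomial has degree $-\infty$. Parts of a partition are nonempty. For a function $d$ on sets, $d(j)$ means $d(\{j\})$.

\subsection*{Organization}
Sections~\ref{sec:generic}, \ref{sec:random} and~\ref{sec:equiv} prove Theorems~\ref{thm:main}, \ref{thm:random} and~\ref{thm:equiv}, respectively. A reader who wants only the main theorem can stop after Section~\ref{sec:generic}.

\section{Generic Reed-Solomon Codes: Proof of Theorem~\ref{thm:main}}\label{sec:generic}

\begin{theorem}\label{thm:key}
Let $n\ge0$, let $\alpha_1,\dots,\alpha_n\in\K$ be algebraically independent over a subfield $\F$, and let $y\in\K^n$. Let $f_1,\dots,f_m\in\K[x]$ be distinct, with $m\ge2$. Suppose that integers $k_j$ and sets $S_j\subseteq[n]$ satisfy $\deg f_j<k_j$ and $f_j(\alpha_i)=y_i$ for all $i\in S_j$. Then
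\begin{equation}\label{eq:key}
\sum_{j=1}^m\bigl(k_j-|S_j|\bigr)\;>\;\min_{j}k_j-\Bigl|\bigcup_{j}S_j\Bigr|.
\end{equation}
\end{theorem}

\begin{proof}
For nonempty $I\subseteq[m]$ put
\[
d(I)=\min_{j\in I}k_j-\Bigl|\bigcup_{j\in I}S_j\Bigr|,
\]
so that the claim is $\sum_j d(j)>d([m])$. We use induction on $n+m$.

Relabel so that $k_1$ is the smallest bound. Subtracting $f_1$ from each $f_j$, and $f_1(\alpha_i)$ from each $y_i$, preserves the hypotheses. So assume $f_1=0$. For $j\ge2$ we then have $f_j\ne0$, and hence $k_j\ge1$.

Suppose first that $S_1=\emptyset$, which includes the case $n=0$. Then
\[
\sum_{j\ge2}d(j)\ \ge\ d(\{2,\dots,m\})\ >\ -\Bigl|\bigcup_j S_j\Bigr|,
\]
where the first inequality is trivial if $m=2$ and holds by induction otherwise. Adding $d(1)=k_1$ gives (\ref{eq:key}).

Otherwise, relabel the points so that $n\in S_1$. Then $y_n=0$. Let $e_j=1$ if $n\in S_j$ and $e_j=0$ if not. Put $k_j'=k_j-e_j$ and $S_j'=S_j\setminus\{n\}$, and define $d'$ from these data in the same way as $d$. Then
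\begin{equation}\label{eq:change}
d'(j)=d(j),\qquad d'([m])=d([m]),\qquad d'(I)\le d(I)+1\ \text{ for all }I.
\end{equation}
The first equality is immediate. The second holds because $e_1=1$, so the minimum and the size of the union both drop by one. The inequality holds because a minimum cannot rise and a union loses at most one element.

\medskip\noindent\emph{Sending $\alpha_n$ to infinity.}
Let $t=1/\alpha_n$. Set $g_1=0$, and consider the homogeneous linear system
\begin{equation}\label{eq:system}
(1-t\alpha_i)^{e_j}\,g_j(\alpha_i)=(1-t\alpha_i)^{e_h}\,g_h(\alpha_i)\qquad(j,h\in[m],\ i\in S'_j\cap S'_h)
\end{equation}
in the coefficients of polynomials $g_2,\dots,g_m$ with $\deg g_j<k_j'$. It has the nonzero solution $g_j=f_j/(1-tx)^{e_j}$. These are polynomials because $f_j(\alpha_n)=0$ when $e_j=1$. The matrix of the system has entries in the polynomial ring $\F[\alpha_1,\dots,\alpha_{n-1},t]$, and its vanishing minors still vanish when we substitute $t=0$. So the system with $t=0$ also has a nonzero solution $(g_j)$. Its equations say that there is a word $z\in\K^{n-1}$ with $g_j(\alpha_i)=z_i$ for all $j$ and all $i\in S_j'$.

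\medskip\noindent\emph{Grouping equal polynomials.}
Partition $[m]$ into classes $P_1,\dots,P_s$ according to the value of $g_j$. Since $g_1=0$ and some $g_j\neq0$, we have $s\ge2$. The polynomial of class $P_a$ has degree less than $\min_{j\in P_a}k_j'$ and agrees with $z$ on $\bigcup_{j\in P_a}S_j'$. The induction hypothesis for these $s$ distinct polynomials, on $n-1$ points, gives
\[
\sum_{a=1}^s d'(P_a)>d'([m]).
\]
Moreover, every class satisfies $\sum_{j\in P_a}d(j)\ge d'(P_a)$. For a singleton this is (\ref{eq:change}). For a larger class, the original polynomials $(f_j)_{j\in P_a}$ are distinct and there are fewer than $m$ of them, so induction and (\ref{eq:change}) give $\sum_{j\in P_a}d(j)\ge d(P_a)+1\ge d'(P_a)$. Therefore
\[
\sum_{j=1}^m d(j)\ \ge\ \sum_{a=1}^s d'(P_a)\ >\ d'([m])\ =\ d([m]).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take a word $y$ and distinct codewords $c_1,\dots,c_{L+1}$, and let $S_j$ be the set of coordinates where $c_j$ equals $y$. Theorem~\ref{thm:key} with all $k_j=k$ gives $\sum_j(k-|S_j|)>k-n$. Adding $(L+1)(n-k)$ to both sides,
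\[
\sum_{j=1}^{L+1}\wt(c_j-y)>L(n-k)=(L+1)\rho n.\qedhere
\]
\end{proof}

\section{Random Reed-Solomon Codes: Proof of Theorem~\ref{thm:random}}\label{sec:random}

The passage to finite fields is the usual one \cite{ST20,AGGLZ25}: choose a minimal bad sublist and attach a nonzero determinant to it. Let $\K=\F(\alpha_1,\dots,\alpha_n)$, where the $\alpha_i$ are indeterminates. All degree bounds now equal $k$, so $d(I)=k-|\bigcup_{j\in I}S_j|$. Call a family $(S_1,\dots,S_m)$ with $m\ge2$ \emph{critical} if
\[
\sum_{j=1}^m d(j)\le d([m])\qquad\text{and}\qquad\sum_{j\in P}d(j)\ge d(P)\quad\text{for all nonempty }P\subsetneq[m].
\]
In a critical family $d(j)\le d([m])-d([m]\setminus\{j\})\le0$, so every $S_j$ has size at least $k$.

\begin{lemma}\label{lem:rank}
Let $(S_1,\dots,S_m)$ be critical. If $f_1,\dots,f_m\in\K[x]$ have degree less than $k$ and
\begin{equation}\label{eq:agree}
f_j(\alpha_i)=f_h(\alpha_i)\qquad(j,h\in[m],\ i\in S_j\cap S_h),
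\end{equation}
then $f_1=\dots=f_m$.
\end{lemma}

\begin{proof}
By (\ref{eq:agree}), there is one word that agrees with each $f_j$ on $S_j$. Suppose that the classes $P_1,\dots,P_s$ of equal polynomials number at least two. Criticality, and Theorem~\ref{thm:key} applied to the $s$ distinct polynomials, give
\[
d([m])\ge\sum_j d(j)\ge\sum_a d(P_a)>d([m]),
\]
a contradiction.
\end{proof}

\begin{remark}
The proof uses only that $\sum_a d(P_a)\le d([m])$ for every partition. This is the weak partition connectivity of \cite{AGGLZ25}. So the same lines prove the full rank theorem for reduced intersection matrices, which that paper derives from GM-MDS and uses to reach fields of linear size.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
If $k=n$ then $\rho=0$ and there is nothing to prove. So let $k<n$ and $B=\binom n{\le n-k}>n$. There are at most $B^2+\dots+B^{L+1}\le2B^{L+1}$ critical families with $m\le L+1$.

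For each of them, set $f_1=0$ and view (\ref{eq:agree}) as a linear system in $(m-1)k\le Lk$ unknowns. By Lemma~\ref{lem:rank} it has full column rank. Fix a nonzero minor of order $(m-1)k$; its degree is at most $Lk(k-1)$. Let $\Delta\in\F[\alpha_1,\dots,\alpha_n]$ be the product of all these minors and of $\prod_{i<i'}(\alpha_i-\alpha_{i'})$. Then $\Delta\ne0$ and
\[
\deg\Delta\le 2B^{L+1}Lk(k-1)+\binom n2\le2Ln^2B^{L+1}.
\]
The Schwartz-Zippel lemma \cite{Sch80,Zip79} says that a uniform $\beta\in\F^n$ has $\Delta(\beta)\ne0$ with probability at least $1-\deg\Delta/|\F|$. This event forces the $\beta_i$ to be distinct, so conditioning on distinctness cannot lower its probability.

It remains to show that $\Delta(\beta)=0$ whenever the code on the points $\beta$ fails. In that case there are $L+1$ distinct polynomials whose agreement sets with some word satisfy $\sum_j(n-|S_j|)\le L(n-k)$. This gives $\sum_j d(j)\le k-n\le d([L+1])$. Choose an inclusion-minimal $I$ with $|I|\ge2$ and $\sum_{j\in I}d(j)\le d(I)$. The family $(S_j)_{j\in I}$ is critical. Subtracting its first polynomial from the others gives a nonzero solution of its system at $\alpha=\beta$. Hence its minor vanishes at $\beta$.
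\end{proof}

\section{Equivalence of Higher Order MDS Codes: Proof of Theorem~\ref{thm:equiv}}\label{sec:equiv}

Let $C$ be an $[n,k]$-code with generator matrix $G$. Each of (a), (b), (c) implies that any $k$ columns of $G$ are independent. For (a), take all the sets equal. For (b), take $L=1$ and $y=0$, with $0$ as one of the two codewords. For (c), it is part of the definition. So we assume throughout that $C$ is MDS.

Let $U_A=(G_A)^\perp\subseteq\F^k$. This is the space of messages whose codewords vanish on $A$, and it has dimension $k-|A|$ if $|A|\le k$. Given $A_1,\dots,A_m\subseteq[n]$ and a nonempty $I\subseteq[m]$, put
\[
A_I=\bigcap_{j\in I}A_j,\qquad r(I)=k-|A_I|.
\]
We add a fourth condition to the theorem. It is the intersection formula of \cite{BGM23}, written for orthogonal complements.
\begin{enumerate}
\item[(d)] For all $1\le m\le\ell+1$ and all $A_1,\dots,A_m\subseteq[n]$ of size at most $k$,
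\begin{equation}\label{eq:formula}
\dim(U_{A_1}+\dots+U_{A_m})=\min_{P_1\sqcup\dots\sqcup P_s=[m]}\ \sum_{a=1}^s r(P_a).
\end{equation}
\end{enumerate}
The left side equals $k-\dim\bigcap_jG_{A_j}$. The inequality $\le$ holds for every MDS code, since $U_{A_j}\subseteq U_{A_P}$ for $j\in P$. We will prove (b)$\Rightarrow$(d)$\Rightarrow$(c)$\Rightarrow$(b), and then (a)$\Leftrightarrow$(d).

\subsection{Solutions and Critical Sets}

Writing $u_j=y-c_j$ turns (b) into the following statement: if $2\le m\le\ell+1$ and $u_1,\dots,u_m\in\F^n$ are distinct with $Gu_1=\dots=Gu_m$, then $\sum_j\wt(u_j)>(m-1)k$.

A \emph{solution on $I$} is a tuple $(u_j)_{j\in I}$ with $\supp(u_j)\subseteq A_j$ and all $Gu_j$ equal. Suppose that $|A_j|\le k$ for $j\in I$. Since $C$ is MDS, the common value $Gu_j$ determines the solution. This identifies the space of solutions with $\bigcap_{j\in I}G_{A_j}$, and the \emph{constant} solutions (those with all $u_j$ equal) with $G_{A_I}$. Taking orthogonal complements,
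\begin{equation}\label{eq:constant}
\text{every solution on $I$ is constant}\iff\sum_{j\in I}U_{A_j}=U_{A_I}.
\end{equation}

As in Section~\ref{sec:random}, call $I$ \emph{critical} if $|I|\ge2$, $\sum_{j\in I}r(j)\ge r(I)$, and $\sum_{j\in P}r(j)\le r(P)$ for all nonempty $P\subsetneq I$. Any set with the first two properties contains a critical set, namely a minimal subset with those properties. If $I$ is critical and $j\in I$, then $r(j)\ge r(I)-r(I\setminus\{j\})\ge0$. So $|A_j|\le k$, and (\ref{eq:constant}) applies to $I$.

\subsection{\texorpdfstring{$\LDMDS$}{LD-MDS} Implies the Intersection Formula}

Assume (b), and let $A_1,\dots,A_m$ be as in (d).

\begin{claim}\label{clm:constant}
Every solution on a critical set $I$ is constant.
\end{claim}

\begin{proof}
Suppose a solution takes distinct values $v_1,\dots,v_s$ on classes $P_1,\dots,P_s$, with $s\ge2$. Then $\supp(v_a)\subseteq A_{P_a}$. Subtract from every $v_a$ the vector that equals $v_1$ on $A_I$ and is zero elsewhere. The new vectors are distinct and have a common image under $G$. Their total weight is at most
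\[
\sum_a|A_{P_a}|-|A_I|=(s-1)k+r(I)-\sum_a r(P_a)\le(s-1)k,
\]
because $\sum_a r(P_a)\ge\sum_{j\in I}r(j)\ge r(I)$. This contradicts (b).
\end{proof}

We now prove $\ge$ in (\ref{eq:formula}) by induction on $m+\sum_j|A_j|$. The case $m=1$ is clear, so let $m\ge2$.

If some $I$ is critical, replace the sets $(A_j)_{j\in I}$ by the single set $A_I$. The left side of (\ref{eq:formula}) is unchanged, by Claim~\ref{clm:constant} and (\ref{eq:constant}). The right side does not decrease, since it becomes the minimum over the partitions that keep $I$ inside one part. The induction hypothesis finishes this case.

Otherwise $\sum_{j\in I}r(j)<r(I)$ whenever $|I|\ge2$. In particular some $A_h$ is nonempty. Delete one element from it, and let $r'\ge r$ be the resulting function. We still have $\sum_{j\in I}r'(j)\le r'(I)$ for all nonempty $I$, so the partition into singletons attains the new minimum. By induction, the new sum of spaces has dimension $\sum_jr'(j)=\sum_jr(j)+1$. The deletion added only one dimension to $U_{A_h}$, so the original sum has dimension at least $\sum_jr(j)$. This proves (d).

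\subsection{The Intersection Formula Implies \texorpdfstring{$\GZP$}{GZP}}

We use Rado's theorem~\cite{Rad42}: subspaces $V_1,\dots,V_k$ of $\F^k$ have linearly independent representatives $v_i\in V_i$ if $\dim\sum_{i\in T}V_i\ge|T|$ for all $T\subseteq[k]$.

Assume (d), and let $Z_1,\dots,Z_k$ be a generic zero pattern of order at most $\ell+1$. Take $V_i=U_{Z_i}$ and a nonempty $T\subseteq[k]$. If $Z_i=\emptyset$ for some $i\in T$, then $\sum_{i\in T}V_i=\F^k$. If not, apply (\ref{eq:formula}) to the at most $\ell+1$ distinct sets among $(Z_i)_{i\in T}$. An optimal partition of these sets induces a partition $T_1,\dots,T_s$ of $T$, and by (\ref{eq:gzp}),
\[
\dim\sum_{i\in T}V_i=\sum_a\Bigl(k-\Bigl|\bigcap_{i\in T_a}Z_i\Bigr|\Bigr)\ge\sum_a|T_a|=|T|.
\]
So independent representatives exist, and their codewords form the basis required in (c).

\subsection{\texorpdfstring{$\GZP$ Implies $\LDMDS$}{GZP Implies LD-MDS}}

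Assume (c), and suppose that distinct vectors $u_1,\dots,u_m$ violate (b). With $A_j=\supp(u_j)$ we have $\sum_jr(j)\ge k\ge r([m])$, so some $I\subseteq[m]$ is critical. Since $0\le r(I)\le\sum_{j\in I}r(j)$, we can choose integers $0\le\delta_j\le r(j)$ with $\sum_{j\in I}\delta_j=r(I)$. By criticality, $\sum_{j\in P}\delta_j\le r(P)$ for every nonempty $P\subseteq I$.

These inequalities give (\ref{eq:gzp}) for the pattern made of $\delta_j$ copies of $A_j$, for $j\in I$, and $k-r(I)$ empty sets. Its order is at most $\ell+1$. So (c) provides $r(I)$ independent vectors in $\sum_{j\in I}U_{A_j}$, and this sum must be all of $U_{A_I}$. By (\ref{eq:constant}), the vectors $(u_j)_{j\in I}$ are equal, a contradiction.

\subsection{The Intersection Formula is Equivalent to \texorpdfstring{$\MDS(\ell+1)$}{MDS(l+1)}}

By repeating sets, (a) says that the left side of (\ref{eq:formula}) is the same for $G$ as for the generic matrix $W$, for all $m\le\ell+1$. So it suffices to show that $W$ satisfies (\ref{eq:formula}). As $W$ is MDS, only $\ge$ is in question.

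Let $H$ be a $k\times n$ parity check matrix of a generic $[n,n-k]$-Reed-Solomon code over $\F$. Its row space satisfies (b), by Theorem~\ref{thm:main} if $k<n$ and vacuously if $k=n$. So $H$ is MDS and satisfies (\ref{eq:formula}). Now $\dim\bigcap_jW_{A_j}$ is the dimension of the space of solutions on $[m]$. This space is the kernel of a matrix whose nonzero entries are, up to sign, entries of $W$. Substituting $H$ for $W$ cannot raise the rank of that matrix. Hence $\dim\bigcap_jW_{A_j}\le\dim\bigcap_jH_{A_j}$, which is the inequality we need. This completes the proof of Theorem~\ref{thm:equiv}.\qed

\begin{corollary}[GM-MDS theorem, generic form \cite{Lov18,YH18}]
Generic Reed-Solomon codes are $\GZP(\ell)$, and also $\MDS(\ell)$, for every $\ell$.
\end{corollary}

\begin{proof}
The dual of an $[n,k]$-Reed-Solomon code is the $[n,n-k]$-Reed-Solomon code on the same points, with each coordinate multiplied by a nonzero constant \cite[Chapter~10]{MS77}. Such a scaling preserves Hamming distance. So Theorem~\ref{thm:main} gives (b) for every $\ell$, and Theorem~\ref{thm:equiv} applies.
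\end{proof}

\end{document}
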